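\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rfn}{\mathrm{Rfn}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\jind}{\mathrm{JInd}}
\newcommand{\tc}{\operatorname{TC}}
\newcommand{\prs}{\mathbf{PRS}}
\newcommand{\kp}{\mathbf{KP}}
\newcommand{\dc}{\mathbf{DC}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\bbL}{\mathbb L}
\newcommand{\kb}{<_{\mathrm{KB}}}
\newcommand{\ad}{\mathrm{Ad}}

\begin{document}

\title[Reflection and class induction without choice]{Set-theoretic reflection is equivalent to class induction, level by level and without choice}
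\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Freund has shown that first order reflection with real parameters is equivalent to induction over $\Delta(\R)$-definable well-founded classes, in primitive recursive set theory with dependent choice. We remove dependent choice and match the levels exactly: $\Pi_{n+1}$-induction is equivalent to $\Sigma_{n+3}$-reflection. We also show that the equivalence fails once $\omega_1$ is admitted as a parameter, even over Kripke-Platek set theory with the axiom of constructibility. It is restored for all parameters, again level by level and without choice, when single relations are replaced by jointly well-founded families.
\end{abstract}

\maketitle

\section{Introduction}

Reflection says that a statement which is true in the universe of sets is true in some transitive set. Class induction says that a relation which is well-founded with respect to sets is well-founded with respect to definable classes. A.~Freund~\cite{freund} has proved that the two principles are equivalent, provided that parameters are reals and that dependent choice ($\dc$) is available. In this paper we determine which of the restrictions in his result are necessary.

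Our base theory is the one of~\cite{freund} without $\dc$, namely primitive recursive set theory with infinity ($\prs$). It is contained in Kripke-Platek set theory with infinity~($\kp$). We use the following standard facts about $\prs$, for which we refer to~\cite{jensen-karp,rathjen-functions} and~\cite[Chapter~1]{freund-thesis}. The primitive recursive relations include the $\Delta_0$-relations and are closed under connectives and bounded quantifiers. They admit separation, and hence induction along the ordinals. The rank function, the transitive closure $\tc(w)\supseteq w$, the usual operations on finite sequences and satisfaction in set structures are primitive recursive. The restriction of a primitive recursive function to a set is a set. Finally, each primitive recursive relation is provably~$\Delta_1$, because a computation can be checked by a $\Delta_0$-formula and can be produced by a primitive recursive function.

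All formulas belong to the language $\{\in,=\}$. We call a formula $\Sigma_n$ or $\Pi_n$ if it is logically equivalent to a $\Delta_0$-formula preceded by $n$ alternating blocks of quantifiers, which may be empty and of which the first is existential or universal, respectively. Reflection for $\psi(\vec a)$ is the statement
\begin{equation*}
\psi(\vec a)\to\exists_N(\text{``$N$ is transitive and non-empty''}\land\vec a\in N\land\psi(\vec a)^N).
\end{equation*}
The schema $\rfn(\V)$ asserts this for arbitrary sets $\vec a$, while $\rfn(\R)$ asserts it for a single parameter $r\subseteq\omega$.

Now let $<_X$ be a definable relation on a class $X$, which need not be transitive or set-like. It is \emph{well-founded} if every non-empty set $w\subseteq X$ has an element without $<_X$-predecessors in~$w$. Induction for $\varphi$ along $X$ is the statement
\begin{equation*}
\forall_{\vec z}\,(\forall_{x\in X}(\forall_{y<_Xx}\varphi(y,\vec z)\to\varphi(x,\vec z))\to\forall_{x\in X}\varphi(x,\vec z)).
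\end{equation*}
The schema $\ind(\R)$ asserts this whenever $(X,<_X)$ is well-founded and $\Delta_1$-definable from a real. In $\ind(\V)$ the definition may use arbitrary sets. A prefix, as in $\Sigma_n\text{-}\rfn(\R)$ or $\Pi_n\text{-}\ind(\R)$, restricts the complexity of $\psi$ or $\varphi$. In $\Pi_n\text{-}\ind^-(\R)$ we demand in addition that $\varphi$ has no parameter besides the real that defines~$X$. Freund allows slightly more general definitions of $(X,<_X)$, by $\Sigma$- and $\Pi$-formulas, in which bounded quantifiers may precede unbounded ones. This makes no difference over~$\kp$. By Proposition~\ref{prop:easy} and Theorem~\ref{thm:main}, it makes no difference to $\ind(\R)$ over $\prs$ either.

The main theorem of~\cite{freund} says that $\rfn(\R)$ and $\ind(\R)$ are equivalent over $\prs+\dc$. For $n>0$, the same paper obtains the implications
\begin{equation*}
\Sigma_{n+3}\text{-}\rfn(\R)\quad\Rightarrow\quad\Pi_{n+1}\text{-}\ind(\R)\quad\Rightarrow\quad\Pi_{n+2}\text{-}\rfn(\R)
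\end{equation*}
and leaves open whether they can be reversed. We prove the following.
\begin{enumerate}[label=(\Alph*)]
\item Dependent choice is not needed, and the levels can be matched. For every $n\geq0$ we have, over $\prs$ alone,
\begin{align*}
\Sigma_{n+3}\text{-}\rfn(\R)\quad&\Leftrightarrow\quad\Pi_{n+1}\text{-}\ind(\R),\\
\Pi_{n+2}\text{-}\rfn(\R)\quad&\Leftrightarrow\quad\Pi_{n+1}\text{-}\ind^-(\R)
\end{align*}
(Theorem~\ref{thm:main}). The first line is strictly stronger than the second. It is even incomparable with $\Pi_{n+3}\text{-}\rfn(\R)$ (Theorem~\ref{thm:levels}).
\item The restriction on parameters is needed. Induction over \emph{all} definable well-founded classes does not imply reflection with parameter $\omega_1$, over $\kp+\V=\bbL$ plus any finite part of set theory without power set (Theorem~\ref{thm:parameters}).
\item There is a form of class induction that is equivalent to $\rfn(\V)$, level by level and over $\prs$ alone (Theorem~\ref{thm:joint}).
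\end{enumerate}

Let us describe the principle in~(C). Consider a definable family of relations $<_u$ on a class $X$, where $u$ ranges over all sets. We call the family \emph{jointly well-founded} if every non-empty set $w\subseteq X$ has an element without $<_u$-predecessors in $w$, for some $u\in\tc(w)$. Joint induction for $\varphi$ is the statement
\begin{equation*}
\forall_{\vec z}\,(\forall_u\forall_{x\in X}(\forall_{y<_ux}\varphi(y,\vec z)\to\varphi(x,\vec z))\to\forall_{x\in X}\varphi(x,\vec z)).
\end{equation*}
The schema $\jind(\V)$ asserts this for all jointly well-founded families that are $\Delta_1$-definable with arbitrary parameters. If $<_u$ does not depend on $u$, we recover the previous notions. Our results on the full schemata can be summarized as
\begin{equation*}
\rfn(\V)\ \Leftrightarrow\ \jind(\V)\ \Rightarrow\ \ind(\V)\ \Rightarrow\ \ind(\R)\ \Leftrightarrow\ \rfn(\R),
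\end{equation*}
where neither of the two middle arrows can be reversed.

The passage from reflection to induction is the easy direction in all our equivalences. The following is a variant of~\cite[Proposition~1.1]{freund}.

\begin{proposition}[$\prs$]\label{prop:easy}
Let $X$ and the family $<_u$ be defined by $\Sigma$-formulas with parameters $\vec a$. For each $\varphi(x,\vec z)$ there is a formula $\chi(\vec a,\vec z)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If the family is jointly well-founded, then reflection for $\exists_{\vec z}\,\chi(\vec a,\vec z)$ implies joint induction for $\varphi$. Reflection for $\chi(\vec a,\vec z)$ implies it for the given values~$\vec z$.
\item If the definitions are $\Sigma_1$ and $\varphi$ is $\Pi_{n+1}$, then $\chi$ is $\Pi_{n+2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Abbreviate $x\in X\land\neg\varphi(x,\vec z)$ by $C(x)$ and put
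\begin{equation*}
\chi(\vec a,\vec z):\equiv\exists_x\,C(x)\land\forall_{u,x}(C(x)\to\exists_y(y<_ux\land C(y))).
\end{equation*}
This says that joint induction fails at $\vec z$. In the situation of~(b), the formula $C$ is $\Sigma_{n+1}$, so that $\chi$ is $\Pi_{n+2}$. For~(a), suppose that induction fails. Reflection gives a transitive $N$ with $\chi(\vec a,\vec z)^N$ for some $\vec z\in N$. Form the non-empty set $w=\{x\in N\mid C(x)^N\}$. Since $\Sigma$-formulas persist upwards, we have $w\subseteq X$, and each $x\in w$ has a $<_u$-predecessor in $w$ for every $u\in N$. In view of $\tc(w)\subseteq N$, the family is not jointly well-founded.
\end{proof}

We now explain the idea behind~(A). Freund searches for a model of $\psi(r)$ in a tree of finite sequences of arbitrary sets, and he needs $\dc$ to find a branch. Our tree does not contain the sets themselves. It records only their atomic diagram and their ranks. The labels are then well-ordered, so that a leftmost branch can be taken. The sets move into the induction formula, which says that a node cannot be realized by sets with certain true properties. Since this formula may have any parameters, it can mention a witness to an outermost existential quantifier of~$\psi$. This gains the level that was missing in~\cite{freund}.

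To place these results in context, we recall that reflection was connected with transfinite induction by G.~Kreisel and A.~L\'evy~\cite{kreisel-levy} in first order arithmetic and by H.~Friedman~\cite{friedman} in second order arithmetic. In the latter setting, the levels were matched by G.~J\"ager and T.~Strahm~\cite{jaeger-strahm}. The schemata $\Pi_n\text{-}\rfn(\V)$ are familiar from the work of W.~Richter and P.~Aczel~\cite{richter-aczel} and of M.~Rathjen~\cite{rathjen-reflection}. We know of no earlier improvement of Freund's theorem, but our tools are classical. Trees with ordinal labels go back to J.~Shoenfield~\cite{shoenfield} and underlie J.-Y.~Girard's $\beta$-logic~\cite{girard-intro}. J.~Barwise and E.~Fisher~\cite{barwise-fisher} used Shoenfield's lemma to remove $\dc$ from L\'evy's absoluteness theorem. Recently, E.~Glazer and T.~Meadows~\cite{glazer-meadows} have used canonical branches with ordinal assignments to build definably countable models. Our proof of~(C) rests on the usual evaluation game, and joint induction is akin to Aczel's relation reflection scheme~\cite{aczel}. The independence proofs use minimal models in the manner of~\cite{richter-aczel}.

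\section{Transitive models via ranked diagrams}\label{sect:diagrams}

In this section and the next we work in $\prs$. We fix $n\geq0$ and a $\Sigma_{n+3}$-formula $\psi(v)$ with one free variable. The first step is to bring $\psi$ into a convenient form.

\begin{lemma}\label{lem:normal-form}
There is a formula
\begin{equation}\label{eq:normal-form}
\psi^*(v)\equiv\exists_{y_0}\forall_{\vec x_1}\exists_{y_1}\cdots\forall_{\vec x_m}\exists_{y_m}\,\theta(v,y_0,\vec x_1,y_1,\dots,\vec x_m,y_m),
\end{equation}
with $m\geq1$, quantifier-free $\theta$ and possibly empty tuples $\vec x_j$, that has the following properties. Here $\psi_j(v,y_0,\dots,\vec x_j,y_j)$ denotes the part of $\psi^*$ behind $\exists_{y_j}$.
\begin{enumerate}[label=(\alph*)]
\item The formulas $\psi_1,\dots,\psi_m$ are $\Pi_n$. If $\psi$ is $\Pi_{n+2}$, then $y_0$ does not occur in~$\theta$.
\item For $r\subseteq\omega$, the formula $\psi(r)$ implies $\psi^*(r)$.
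\item The formula $\psi^*$ logically implies the axiom of extensionality.
\item If $N\ni a$ is transitive and $\psi^*(a)^N$ holds, then we have $a\subseteq\omega$ and $\psi(a)^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\psi$ as $\exists_{\vec z}\forall_{\vec x}\exists_{\vec y}\,\pi$ with a $\Pi_n$-formula $\pi$, where $\vec z$ is empty if $\psi$ is $\Pi_{n+2}$. Let $\pi'$ say that $y_0$ and $y_1$ are tuples with the lengths of $\vec z$ and $\vec y$, and that $\pi$ holds for their components. If $\vec z$ is empty, we do not mention~$y_0$. The components can be accessed by bounded universal quantifiers, so $\pi'$ is again $\Pi_n$. Let $\pi''$ be the conjunction of $\pi'$ with the $\Delta_0$-formulas
\begin{equation*}
\text{``every element of $v$ is a finite ordinal''}\qquad\text{and}\qquad x'\subseteq x''\land x''\subseteq x'\to x'=x'',
\end{equation*}
for new variables $x',x''$. With $\vec x_1:=\vec x,x',x''$, the formula $\exists_{y_0}\forall_{\vec x_1}\exists_{y_1}\pi''$ has properties (b) to~(d).

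It remains to replace $\pi''$ by a suitable logical equivalent. Write it as a $\Pi_n$-prefix followed by a $\Delta_0$-formula in negation normal form. A $\Delta_0$-formula with at least one quantifier is equivalent to $\forall_w\delta$ or $\exists_w\delta$, where $\delta$ is a $\Delta_0$-formula with one quantifier less: pull out an outermost quantifier and leave its bound behind. By iterating this step we reach a prenex form of $\pi''$ that remains $\Pi_n$ when any initial part of its prefix is deleted. If necessary, add a vacuous existential quantifier at the end.
\end{proof}

The elements of our models will be named by Skolem terms. Consider the closed terms that are built from constants $c,c_0,c_1,\dots$ and function symbols $f_0,\dots,f_m$, where $f_j$ has one argument for each variable in $\vec x_1,\dots,\vec x_j$. The constant $c$ will name the real parameter, and $c_i$ will name the number~$i$. To a term $t=f_j(\vec t_1,\dots,\vec t_j)$ we associate the list
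\begin{equation*}
\ell(t):=\langle c,\ f_0,\ \vec t_1,\ f_1(\vec t_1),\ \dots,\ \vec t_j,\ f_j(\vec t_1,\dots,\vec t_j)\rangle,
\end{equation*}
which matches the free variables of $\psi_j$.

Give $c$ the weight $0$ and $c_i$ the weight $i+1$. The weight of $f_j(\dots)$ is $j+1$ plus the weights of the arguments. There are finitely many terms of each weight. We enumerate the terms by increasing weight, in a primitive recursive way, and identify each term with its position. Then terms are natural numbers, we have $c=0$ and $c_i<c_{i+1}$, and all entries of $\ell(t)$ except the last are smaller than~$t$.

\begin{definition}\label{def:diagram}
A \emph{diagram} on $k\leq\omega$ consists of two binary relations $E$ and $\approx$ on $k$ and a function $\rho$ from $k$ to the ordinals. Given $r\subseteq\omega$, we call it \emph{consistent} if the following conditions hold for all terms below $k$.
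\begin{enumerate}[label=(D\arabic*)]
\item The relation $\approx$ is an equivalence relation and a congruence for $E$.
\item If $t\mathrel Et'$, then $\rho(t)<\rho(t')$.
\item We have $t\mathrel Ec_i$ precisely if $t\approx c_{i'}$ for some $i'<i$. We have $c_i\mathrel Ec$ precisely if $i\in r$.
\item If $t$ begins with $f_m$, then $\theta(\ell(t))$ holds when $\in$ and $=$ are read as $E$ and $\approx$.
\end{enumerate}
The \emph{code} of a diagram on $k<\omega$ is the sequence $\langle(e_0,\rho(0)),\dots,(e_{k-1},\rho(k-1))\rangle$, where $e_i\in\omega$ is the canonical index of the pair of finite relations obtained by restricting $E$ and $\approx$ to $i+1$. Let $S^r_\psi$ be the class of codes of consistent finite diagrams.
\end{definition}

Due to the order of the terms, the restriction of a consistent diagram to any $k'<k$ is consistent. Hence $S^r_\psi$ is a tree. It is primitive recursive in~$r$. A \emph{branch} is a set function on $\omega$ whose finite initial segments all lie in $S^r_\psi$.

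\begin{proposition}\label{prop:branch}
If $S^r_\psi$ has a branch, then $\psi(r)^N$ holds for some transitive $N\ni r$.
\end{proposition}
\begin{proof}
The diagrams coded along the branch extend each other, and their union $(E,\approx,\rho)$ is a consistent diagram on $\omega$. By~(D4), the term-forming operations $f_0,\dots,f_m$ are Skolem functions for $\psi^*(c)$ in the structure $(\omega,E,\approx)$. So this structure satisfies $\psi^*(c)$. By Lemma~\ref{lem:normal-form}(c), terms with the same $E$-predecessors are related by~$\approx$.

Due to~(D2), we can construct a function $g$ on $\omega$ with
\begin{equation*}
g(t)=\{g(t')\mid t'\mathrel Et\}.
\end{equation*}
Indeed, its restriction to $\{t\mid\rho(t)<\alpha\}$ is defined by primitive recursion on $\alpha$, and the range of $\rho$ is a set of ordinals. The range $N$ of $g$ is transitive.

We claim that $g(t)=g(t')$ is equivalent to $t\approx t'$. From right to left this follows from~(D1). For the other direction we use induction on the maximum of $\rho(t)$ and~$\rho(t')$. Assume $g(t)=g(t')$ and $p\mathrel Et$. Then $g(p)=g(p')$ holds for some $p'\mathrel Et'$. The induction hypothesis gives $p\approx p'$, and hence $p\mathrel Et'$. By symmetry, $t$ and $t'$ have the same predecessors, so that $t\approx t'$.

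From the claim and~(D1) we see that $g(t)\in g(t')$ is equivalent to $t\mathrel Et'$. Thus $g$ preserves and reflects the atomic formulas and is onto $N$, which yields $\psi^*(g(c))^N$. By Lemma~\ref{lem:normal-form}(d) we get $g(c)\subseteq\omega$ and $\psi(g(c))^N$. The first part of~(D3) gives $g(c_i)=i$ by induction on $i$, and then the second part gives $g(c)=r$.
\end{proof}

Order the labels $(e,\alpha)$ lexicographically. The Kleene-Brouwer order on $S^r_\psi$ is defined by letting $\sigma\kb\tau$ hold if $\sigma$ properly extends $\tau$, or if $\sigma$ has the smaller label at the first position where the two differ. This is a primitive recursive linear order. The following takes the place of~\cite[Corollary~2.3]{freund}, which is the point where that paper uses~$\dc$.

\begin{corollary}\label{cor:alternative}
If there is no transitive $N\ni r$ with $\psi(r)^N$, then $(S^r_\psi,\kb)$ is well-founded.
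\end{corollary}
\begin{proof}
Suppose that $w\subseteq S^r_\psi$ is a non-empty set without a least element. Put $\sigma_0=\langle\rangle$ and $\sigma_{k+1}=\sigma_k{}^\frown p$, where $p$ is the least label such that $\sigma_k{}^\frown p$ is an initial segment of an element of $w$. If there is no such label, put $\sigma_{k+1}=\sigma_k$. The candidates for $p$ form a set, so this is a primitive recursion with parameter~$w$.

By induction on $k$ we show that $\sigma_k$ has length $k$, that it is an initial segment of an element of $w$, and that $\sigma_k\kb\tau$ holds for every $\tau\in w$ of which $\sigma_k$ is not an initial segment. This is clear for $k=0$. Assume that it holds for $k$. If no element of $w$ were a proper extension of $\sigma_k$, then $\sigma_k$ would be the least element of $w$. So the label $p$ exists. Now consider a $\tau\in w$ of which $\sigma_{k+1}$ is not an initial segment. If $\tau$ properly extends $\sigma_k$, then $\sigma_{k+1}\kb\tau$ holds by the minimality of $p$. Otherwise $\sigma_k$ is equal to $\tau$ or smaller, and the same follows from $\sigma_{k+1}\kb\sigma_k$.

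Hence $\bigcup_{k\in\omega}\sigma_k$ is a branch, and Proposition~\ref{prop:branch} yields a transitive model.
\end{proof}

\section{Class-sized well-orders and truth in the universe}

We now show that the truth of $\psi(r)$ makes induction along $S^r_\psi$ fail. A finite sequence $s=\langle s_0,\dots,s_{k-1}\rangle$ of arbitrary sets induces a diagram on $k$, by
\begin{equation*}
t\mathrel Et'\ :\Leftrightarrow\ s_t\in s_{t'},\qquad t\approx t'\ :\Leftrightarrow\ s_t=s_{t'},\qquad\rho(t):=\operatorname{rank}(s_t).
\end{equation*}
Write $\sigma(s)$ for its code. The map $s\mapsto\sigma(s)$ is primitive recursive and commutes with taking initial segments. If $t<k$ begins with some $f_j$, then $s[t]$ denotes the list of values that $s$ assigns to the entries of $\ell(t)$.

\begin{definition}\label{def:correct}
Given $r\subseteq\omega$ and an arbitrary set $z$, we call a sequence $s$ of length $k$ \emph{correct} if the following conditions hold for all terms below $k$.
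\begin{enumerate}[label=(\roman*)]
\item We have $s_c=r$, $s_{c_i}=i$ and $s_{f_0}=z$.
\item If $t$ begins with $f_j$ for some $j\geq1$, then $\psi_j(s[t])$ is true.
\end{enumerate}
\end{definition}

No truth predicate is needed here, since only the fixed formulas $\psi_1,\dots,\psi_m$ occur.

\begin{lemma}\label{lem:correct}
\begin{enumerate}[label=(\alph*)]
\item If $s$ is correct, then $\sigma(s)\in S^r_\psi$.
\item If $\psi_0(r,z)$ holds, then each correct $s$ has a correct extension $s^\frown b$.
\item The statement ``$\sigma=\sigma(s)$ for some correct $s$'' is equivalent to a $\Sigma_{n+1}$-formula in $\sigma$, $r$ and~$z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Conditions (D1) and (D2) hold for every $s$. Condition (D3) follows from~(i), and (D4) follows from~(ii), since $\psi_m$ is $\theta$.

(b) Let $t$ be the length of $s$, viewed as a term. If $t$ is $c$, $c_i$ or $f_0$, then $b$ is prescribed by~(i). Otherwise we have $t=f_j(\vec t_1,\dots,\vec t_j)$ with $j\geq1$. The entries of $\vec t_j$ and the term $t'=f_{j-1}(\vec t_1,\dots,\vec t_{j-1})$ are below $t$. The formula $\psi_{j-1}(s[t'])$ is true, by~(ii) if $j>1$ and by assumption if $j=1$. Now $\psi_{j-1}$ is $\forall_{\vec x_j}\exists_{y_j}\psi_j$. Instantiate $\vec x_j$ by the values of $\vec t_j$ under $s$, and let $b$ be a witness for $y_j$.

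(c) For $n=0$ the formulas $\psi_j$ are $\Delta_0$. Then ``$s$ is correct and $\sigma=\sigma(s)$'' is primitive recursive and thus $\Sigma_1$. For $n\geq1$, the same statement is the conjunction of a primitive recursive condition with the $m$ formulas
\begin{equation*}
\forall_{t,\vec v}\,(\text{``$t$ is below the length of $s$ and begins with $f_j$, and $\vec v=s[t]$''}\to\psi_j(\vec v)).
\end{equation*}
The premise is primitive recursive and thus $\Sigma_1$. By Lemma~\ref{lem:normal-form}(a), the conjunction is therefore $\Pi_n$. In both cases, quantifying over $s$ gives a $\Sigma_{n+1}$-formula. Note that no form of collection has been used.
\end{proof}

We can now prove our result on real parameters.

\begin{theorem}\label{thm:main}
For each $n\geq0$, the following are equivalent over $\prs$:
\begin{enumerate}[label=(\arabic*)]
\item $\Sigma_{n+3}\text{-}\rfn(\R)$,
\item $\Pi_{n+1}\text{-}\ind(\R)$,
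\item $\Pi_{n+1}$-induction over class well-orders that are primitive recursive in a real.
\end{enumerate}
Furthermore, $\Pi_{n+2}\text{-}\rfn(\R)$ is equivalent to $\Pi_{n+1}\text{-}\ind^-(\R)$. In particular, $\rfn(\R)$ and $\ind(\R)$ are equivalent over $\prs$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:easy} to a family that does not depend on $u$. This shows that (1) implies~(2) and that $\Pi_{n+2}\text{-}\rfn(\R)$ implies $\Pi_{n+1}\text{-}\ind^-(\R)$. Clearly (2) implies~(3).

Assume~(3), and suppose that the $\Sigma_{n+3}$-formula $\psi(r)$ is true but holds in no transitive $N\ni r$. By Corollary~\ref{cor:alternative}, the class $(S^r_\psi,\kb)$ is a well-order. By Lemma~\ref{lem:normal-form}(b) we may pick a set $z$ with $\psi_0(r,z)$. Consider
\begin{equation*}
\varphi(\sigma,r,z):\equiv\text{``there is no correct $s$ with $\sigma=\sigma(s)$''},
\end{equation*}
which is $\Pi_{n+1}$ by Lemma~\ref{lem:correct}(c). If $\varphi$ fails at $\sigma=\sigma(s)$, with $s$ correct, then parts (a) and (b) of that lemma show that it fails at an element $\sigma(s^\frown b)\kb\sigma$ of $S^r_\psi$. This is the contrapositive of the induction step. By~(3), the formula $\varphi$ holds throughout~$S^r_\psi$. But it fails at $\langle\rangle$, because the empty sequence is correct. This contradiction proves~(1).

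If $\psi$ is $\Pi_{n+2}$, then $y_0$ is vacuous and we can take $z=r$. In this case the argument only uses $\Pi_{n+1}\text{-}\ind^-(\R)$.
\end{proof}

The well-orders in this proof have a special form. Let $D(\alpha)$ be the suborder of $S^r_\psi$ in which all ordinal labels are below $\alpha$. The ordinals enter Definition~\ref{def:diagram} only through~(D2). Hence each order embedding $\alpha\to\beta$ induces an embedding $D(\alpha)\to D(\beta)$, and each node depends on finitely many ordinals. So if $S^r_\psi$ is well-founded, then $D$ is a dilator in the sense of Girard~\cite{girard-dilators}, and its finite part is computable from $r$. In~(3) it thus suffices to consider the values of such dilators on the class of all ordinals. The introduction of~\cite{freund} mentions an analysis by dilators under the hypothesis $\V=\bbL$, which is not needed here.

Let $\zf^-$ and $\zfc^-$ denote the usual set theories without power set, formulated with collection (see~\cite{ghj}).

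\begin{corollary}\label{cor:zfminus}
The theory $\zf^-$ proves $\rfn(\R)$, even with replacement in the place of collection.
\end{corollary}
\begin{proof}
Assume $\psi(r)$ and pick $z$ with $\psi_0(r,z)$. Starting from $\sigma_0=\langle\rangle$, let $\sigma_{k+1}=\sigma_k{}^\frown p$ for the least label $p$ such that $\sigma_k{}^\frown p$ has the form $\sigma(s)$ with $s$ correct. Such a label exists by Lemma~\ref{lem:correct}(b). By replacement, the union of the $\sigma_k$ is a set. It is a branch of $S^r_\psi$, so that Proposition~\ref{prop:branch} applies.
\end{proof}

The schema $\rfn(\R)$ also yields reflection for each parameter $a$ with countable transitive closure. Indeed, let $h$ enumerate $\tc(\{a\})$ with $h(0)=a$, and let $r$ code the relation $h(i)\in h(j)$. Then $h$ is the only function on $\omega$ that collapses this relation. So $a$ is the only solution of a $\Sigma_1$-formula $\delta(x,r)$, and it suffices to reflect $\exists_x(\delta(x,r)\land\psi(x))$. S.-D.~Friedman, V.~Gitman and V.~Kanovei~\cite{fgk} have constructed a model of $\zfc^-$ in which all sets are countable and the L\'evy-Montague schema fails. The latter asks for transitive sets for which a given formula is absolute. By Corollary~\ref{cor:zfminus}, their model satisfies $\rfn(\V)$ nevertheless.

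\section{Arbitrary parameters and jointly well-founded families}

A family of relations can be viewed as a game. In position $x$, one player names a set $u$, and the other must move to some $y<_ux$. Joint well-foundedness says that the second player cannot survive within a set $w$, against challenges from $\tc(w)$. Joint induction concludes that she cannot survive within a definable class. Since she must answer all challenges, this principle can produce uncountable models.

\begin{theorem}\label{thm:joint}
For each $n\geq0$, the following are equivalent over $\prs$:
\begin{enumerate}[label=(\arabic*)]
\item $\Pi_{n+2}\text{-}\rfn(\V)$,
\item $\Sigma_{n+3}\text{-}\rfn(\V)$,
\item $\Pi_{n+1}\text{-}\jind(\V)$.
\end{enumerate}
In particular, $\rfn(\V)$ and $\jind(\V)$ are equivalent over $\prs$.
\end{theorem}
\begin{proof}
To get from (1) to~(2), treat the outermost witnesses as parameters. By Proposition~\ref{prop:easy}, (2) implies~(3). Now assume~(3) and consider a true formula
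\begin{equation*}
\psi(\vec a)\equiv Q_1v_1\cdots Q_mv_m\,\delta(\vec a,v_1,\dots,v_m),
\end{equation*}
where $\delta$ is $\Delta_0$, the prefix has the form $\Pi_{n+2}$, and $m\geq1$. Let $\psi_j(\vec a,v_1,\dots,v_j)$ result from deleting the first $j$ quantifiers, and let $l$ be the length of the first universal block. Then $\psi_j$ is $\Sigma_{n+1}$ for $j\geq l$.

Let $X$ be the class of sequences $x=\langle\vec a,b_1,\dots,b_j\rangle$ with $0\leq j\leq m$. We call $j$ the level of $x$. For $x$ of level $j$, let $y<_ux$ hold in the following three cases:
\begin{itemize}
\item $j<m$, the quantifier $Q_{j+1}$ is universal, and $y=x^\frown u$;
\item $j<m$, the quantifier $Q_{j+1}$ is existential, and $y=x^\frown b$ for some $b$;
\item $j=m$, the formula $\delta(x)$ is true, and $y=\langle\vec a\rangle$.
\end{itemize}
This family is primitive recursive in $\vec a$. Let $C\subseteq X$ consist of those $x$ for which $\psi_j(x)$ is true, where $j$ is the level of $x$. As $\psi(\vec a)$ is true, $C$ contains all sequences of level at most $l$. Hence $C$ has a $\Sigma_{n+1}$-definition. By inspection of the three cases, each $x\in C$ has a $<_u$-predecessor in $C$, for every $u$. So joint induction fails for the $\Pi_{n+1}$-formula $x\notin C$.

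By~(3), the family is not jointly well-founded. We obtain a non-empty set $w\subseteq X$ such that each $x\in w$ has a $<_u$-predecessor in $w$, for every $u$ in $N:=\tc(w)$. Starting from any element of $w$ and passing to predecessors at most $m+1$ times, we find $\langle\vec a\rangle\in w$. Note that all entries of sequences in $w$ lie in~$N$.

We show that $\psi_j(x)^N$ holds for all $x\in w$ of level $j$, successively for $j=m,\dots,0$. If $j=m$, then $x$ can only have a predecessor if $\delta(x)$ is true, and $\delta$ is absolute. If $j<m$ and $Q_{j+1}$ is universal, then we have $x^\frown u\in w$ for every $u\in N$. If $Q_{j+1}$ is existential, then we have $x^\frown b\in w$ for some $b$, which lies in $N$. In both cases the claim follows from the one for $j+1$. For $j=0$ we get $\psi(\vec a)^N$.
\end{proof}

Ordinary induction with arbitrary parameters corresponds to a different kind of reflection. Suppose that $\psi$ consists of unbounded quantifiers followed by a $\Delta_0$-formula. Let $\psi^{(M)}$ result from restricting the unbounded quantifiers to $M$, while the bounded ones are left unchanged. \emph{Countable reflection} is the schema which asserts that any true $\psi(a)$, with an arbitrary parameter $a$, satisfies $\psi(a)^{(M)}$ for some non-empty countable set $M$. Here $M$ need not be transitive. The search in the following proof is essentially the one from~\cite{freund}.

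\begin{proposition}\label{prop:countable}
Over $\prs$, countable reflection is equivalent to $\ind(\V)+\dc$.
\end{proposition}
\begin{proof}
Assume $\ind(\V)+\dc$ and let $\psi(a)$ be true. After adding vacuous quantifiers, $\psi$ has the shape~\eqref{eq:normal-form} with a $\Delta_0$-formula $\theta$. We use the terms from Section~\ref{sect:diagrams}. Let $U$ be the class of finite sequences $s$ with $s_c=a$ (unless $s$ is empty) such that $\theta(s[t])$ holds for all $t$ that begin with $f_m$ and lie below the length of $s$. Order $U$ so that proper extensions are smaller. Pick $z$ with $\psi_0(a,z)$, and read Definition~\ref{def:correct} with $a$ in the place of $r$. The correct sequences lie in $U$. By the proof of Lemma~\ref{lem:correct}(b), they form a non-empty class without minimal element. Hence $U$ is not well-founded, and $\dc$ yields a descending sequence in $U$. Its union is a function on $\omega$, and the range $M$ of this function satisfies $\psi(a)^{(M)}$, with witnesses given by the $f_j$.

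Conversely, assume countable reflection. Finitely many parameters can be coded into one, within the $\Delta_0$-part of a formula. To derive $\ind(\V)$, repeat the proof of Proposition~\ref{prop:easy} for a single relation, with $C$ in prenex form and with $C^{(M)}$ in the place of $C^N$. This works because $\delta^{(M)}$ implies $\delta$ when $\delta$ is $\Sigma_1$. To derive $\dc$, consider a set relation $R$ without terminal nodes on a set $A\ni x_0$. Reflect
\begin{equation*}
\exists_{x'}\forall_x\exists_y(x'=x_0\land(x\in A\to y\in A\land x\mathrel Ry)).
\end{equation*}
We get a countable $M\ni x_0$ such that $R$ has no terminal nodes on $A\cap M$. An enumeration of $M$ allows us to define an infinite path from $x_0$ by primitive recursion.
\end{proof}

With full collection and separation, all challenges from a set can be answered in one step, so that the difference between the two forms of induction disappears. The argument resembles the derivation of reflection from the scheme of dependent choices in~\cite{ghj}.

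\begin{proposition}\label{prop:collection}
Over $\zf^-+\dc$, the schemata $\ind(\V)$ and $\rfn(\V)$ are equivalent.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:joint} it suffices to derive $\jind(\V)$ from $\ind(\V)$. Suppose that joint induction fails for a $\Delta_1$-definable family on $X$. Then there is a non-empty class $C\subseteq X$ in which each element has a $<_u$-predecessor, for every $u$. For non-empty sets $w,w'\subseteq X$ put
\begin{equation*}
w'\sqsubset w\quad:\Leftrightarrow\quad w\subseteq w'\land\forall_{u\in\tc(w)}\forall_{x\in w}\exists_{y\in w'}\,y<_ux.
\end{equation*}
This relation is $\Delta_1$ by collection. By collection and separation, the class of non-empty subsets of $C$ has no $\sqsubset$-minimal element. So $\sqsubset$ is not well-founded, and $\dc$ yields a sequence with $w_{i+1}\sqsubset w_i$. For $w=\bigcup_iw_i$ we have $\tc(w)=\bigcup_i\tc(w_i)$. Hence $w$ shows that the family is not jointly well-founded.
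\end{proof}

We do not know whether $\dc$ can be omitted from this last proposition.

\section{Minimal models and the limits of the equivalence}

In this section we prove the unprovability results. Since these are arithmetical statements, we may establish them in $\zfc+\V=\bbL$. We use some standard facts (see~\cite{barwise,richter-aczel}). The set $\bbL_{\omega_1}$ consists of the hereditarily countable sets, and $\bbL_{\omega_2}$ is a model of $\zfc^-+\V=\bbL$. There is a $\Pi_3$-sentence $\ad$ whose transitive models are precisely the admissible sets $\bbL_\gamma$ with $\gamma>\omega$. These satisfy $\kp+\V=\bbL$ and hence $\prs+\dc$.

Fix any theorem $\vartheta$ of $\zfc^-+\V=\bbL$. Let $\vartheta^+$ be the conjunction of $\vartheta$, $\ad$ and the sentence ``there is a least uncountable ordinal, and it maps onto every non-empty set''. Then $\vartheta^+$ holds in $\bbL_{\omega_2}$. Call a set \emph{good} if it is transitive, contains $\omega_1$ as an element and satisfies $\vartheta^+$. This is a $\Delta_0$-condition with parameter~$\omega_1$. Each good set has the form $\bbL_\gamma$ with $\gamma>\omega_1$. So it contains all hereditarily countable sets and computes $\omega_1$ correctly.

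For transitive sets, write $x\prec^*y$ if we have $x\subseteq y$ and all subformulas of $\vartheta^+$ are absolute between $x$ and $y$. This is a $\Delta_0$-relation, and $x\prec^*\V$ is expressed by a single formula. By the usual arguments on elementary chains, the union of a $\prec^*$-chain is a $\prec^*$-extension of each member, and
\begin{equation*}
K:=\{\beta\mid\omega_1<\beta<\omega_2\text{ and }\bbL_\beta\prec^*\bbL_{\omega_2}\}
\end{equation*}
is closed and unbounded in $\omega_2$. For $\beta<\beta'$ in $K$, the sets $\bbL_\beta\prec^*\bbL_{\beta'}$ are good.

\begin{lemma}\label{lem:good}
Let $M=\bbL_\gamma$ be good. Then $M$ satisfies $\rfn(\R)$. If $\gamma$ has uncountable cofinality, then each countable sequence of elements of $M$ belongs to $M$.
\end{lemma}
\begin{proof}
Given a real $r$, collapse a countable elementary submodel of $M$ that contains~$r$. The collapse fixes $r$. Its image is hereditarily countable and thus an element of $M$. This proves the first claim. Under the assumption of the second, the range of a countable sequence $f$ is contained in some non-empty $x\in M$. There is a surjection $g:\omega_1\to x$ in $M$. We can write $f=g\circ h$ for a countable sequence $h$ of countable ordinals. Since $h$ lies in $M$, so does $f$.
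\end{proof}

The next result shows that Theorem~\ref{thm:main} cannot be extended beyond hereditarily countable parameters, and that no single theorem of $\zfc^-$ can replace the infinitely many axioms used in Proposition~\ref{prop:collection}.

\begin{theorem}\label{thm:parameters}
Let $\vartheta$ be any theorem of $\zfc^-+\V=\bbL$. The theory $\kp+\V=\bbL+\vartheta$ has transitive models with each of the following properties.
\begin{enumerate}[label=(\alph*)]
\item Induction holds over all definable well-founded classes, of any complexity and with any parameters, but reflection fails for a formula with parameter~$\omega_1$. In particular, $\ind(\V)$ does not imply $\rfn(\V)$.
\item The schema $\rfn(\R)$ holds, but induction fails over a well-founded class that is $\Delta_0$-definable from $\omega_1$ and $\Pi_1$-definable without parameters. In particular, $\rfn(\R)$ does not imply $\ind(\V)$.
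\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $C(x)$ be the formula ``$x$ is good and $x\prec^*\V$''. Let $F(\xi,x)$ say that $C(x)$ holds and that some set function is an $\in$-isomorphism from $\xi$ onto $\{y\in x\mid C(y)\}$. Both formulas have $\omega_1$ as a parameter. Put
\begin{equation*}
\tau(\omega_1):\equiv\vartheta^+\land\forall_{\xi\in\omega_1}\exists_x\,F(\xi,x)\land\forall_y\exists_{\xi\in\omega_1}\exists_x(F(\xi,x)\land y\in x).
\end{equation*}
Suppose that $M\ni\omega_1$ is a transitive model of $\tau(\omega_1)$. Then $M=\bbL_\gamma$ is good. The class defined by $C$ in $M$ consists of levels of $\bbL$, and $F(\xi,x)$ implies that $x$ is the $\xi$-th of these. So $M$ is the union of a strictly increasing $\omega_1$-sequence of levels, and $\gamma$ has cofinality $\omega_1$.

To see that such a model exists, let $\langle\beta_\xi\mid\xi\leq\omega_1\rangle$ enumerate an initial segment of~$K$, and put $\beta=\beta_{\omega_1}$. In view of $\bbL_\beta\prec^*\bbL_{\omega_2}$, the formula $C$ defines $\{\bbL_{\beta_\xi}\mid\xi<\omega_1\}$ in $\bbL_\beta$. The union of these sets is $\bbL_\beta$, since $K$ is closed. The required isomorphisms are countable sequences, which lie in $\bbL_\beta$ by Lemma~\ref{lem:good}. Thus $\bbL_\beta$ satisfies $\tau(\omega_1)$.

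Now let $M$ be the least level that contains $\omega_1$ and satisfies $\tau(\omega_1)$. By minimality, reflection for $\tau(\omega_1)$ fails in $M$. Suppose that induction fails in $M$ along some definable relation. Working outside of $M$, we can choose an infinite descending sequence of counterexamples. By Lemma~\ref{lem:good}, this sequence belongs to $M$. Its range shows that the relation is not well-founded in $M$.

(b) On the class of good sets, define
\begin{equation*}
y\sqsubset x\quad:\Leftrightarrow\quad x\in y\text{ and }x\prec^*y.
\end{equation*}
The union of an infinite $\sqsubset$-descending sequence is good, and $K$ provides such a sequence. Let $M=\bbL_\gamma$ be the least level that arises as such a union, say $M=\bigcup_ix_i$ with $x_{i+1}\sqsubset x_i$. By Lemma~\ref{lem:good}, it satisfies $\rfn(\R)$.

The relation $\sqsubset$ is well-founded in $M$. Otherwise, some $w\in M$ would contain all members of an infinite descending sequence. The union of this sequence would be a level $\bbL_\beta\subseteq\bigcup w\in M$. This would give $\beta<\gamma$, against the choice of $\gamma$.

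On the other hand, the class of good $x\in M$ with $x\prec^*M$ is definable in $M$ and contains all $x_i$. Each member $x$ of this class is an element of some $x_i$. From $x\prec^*M$ and $x_i\prec^*M$ we get $x\prec^*x_i$, so that $x_i\sqsubset x$. Hence the class has no minimal element, and induction along $\sqsubset$ fails in $M$.

Finally, a transitive model of $\vartheta^+$ contains $\omega_1$ precisely if it contains every real, because $\bbL_{\omega_1}$ does not satisfy $\vartheta^+$. As $M$ contains all reals, this yields a parameter-free $\Pi_1$-definition of the good sets in $M$.
\end{proof}

Part~(b) also marks the limit for the complexity of the classes. The schema $\rfn(\R)$ yields induction over well-founded classes that are $\Sigma$-definable from a real, by Proposition~\ref{prop:easy}, but not over all $\Pi_1$-definable ones.

We finish with the complexity of the reflected formulas. Freund~\cite{freund} suspected that $\Pi_{n+2}$-reflection does not imply $\Sigma_{n+3}$-reflection for real parameters. Part~(a) below confirms this in a stronger form. Part~(b) uses a classical argument.

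\begin{theorem}\label{thm:levels}
Let $n\geq0$.
\begin{enumerate}[label=(\alph*)]
\item The schema $\Pi_{n+3}\text{-}\rfn(\R)$ does not imply $\Pi_{n+1}\text{-}\ind(\R)$ over $\prs+\dc$. For $n\geq1$, it does not imply it over $\kp+\V=\bbL$ either.
\item The schema $\Pi_{n+1}\text{-}\ind(\R)$ does not imply $\Pi_{n+3}\text{-}\rfn(\R)$ over $\kp+\V=\bbL$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} we may replace $\Pi_{n+1}\text{-}\ind(\R)$ by $\Sigma_{n+3}\text{-}\rfn(\R)$. Let $\operatorname{Tr}(e,s)$ be the usual $\Pi_{n+2}$-formula which says that the $\Pi_{n+2}$-formula with code $e$ is true under the assignment $s$. It has this meaning in each transitive model of $\prs$.

(a) For $n\geq1$, let $\ad_n$ be $\ad$. For $n=0$, let it say that every set is an element of a transitive model of $\ad$. In both cases $\ad_n$ is $\Pi_{n+2}$ and holds in $\bbL_{\omega_2}$. Its non-empty transitive models are admissible levels of $\bbL$ or, for $n=0$, unions of such levels. So they satisfy the respective base theory.

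Let $\sigma$ be the conjunction of $\ad_n$ with the following statement: there is a transitive set $B$ that contains every real, such that $B\vDash e[s]$ implies $\operatorname{Tr}(e,s)$ for all codes $e$ of $\Pi_{n+2}$-formulas and all assignments $s$ in $B$. The condition on $B$ is $\Pi_{n+2}$, so that $\sigma$ is $\Sigma_{n+3}$. It holds in $\bbL_{\omega_2}$, as witnessed by any $\bbL_\beta\prec\bbL_{\omega_2}$ with $\beta<\omega_2$.

Let $M$ be the least non-empty level that satisfies $\sigma$, with witness $B\in M$. By minimality, $\sigma$ does not reflect in $M$, and so $\Sigma_{n+3}\text{-}\rfn(\R)$ fails there. Now let $r\in M$ be a real, and assume that $M$ satisfies $\forall_{\vec x}\neg\chi(\vec x,r)$ for a $\Pi_{n+2}$-formula $\chi$. We have $r\in B$. If $B$ satisfied $\chi(\vec b,r)$ for some $\vec b\in B$, then so would $M$. Hence $B$ satisfies $\forall_{\vec x}\neg\chi(\vec x,r)$. This proves $\Pi_{n+3}\text{-}\rfn(\R)$ in~$M$.

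(b) Let $\tau$ be the conjunction of $\ad$ with the following statement: whenever $\operatorname{Tr}(e,s)$ holds for a code $e$ of a $\Pi_{n+2}$-formula, there is a non-empty transitive set that contains the values of $s$ and satisfies $e[s]$. This is a $\Pi_{n+3}$-sentence, which holds in $\bbL_{\omega_2}$. The least level that satisfies $\tau$ does not reflect it. But this level satisfies $\Pi_{n+2}\text{-}\rfn(\V)$, and hence $\Sigma_{n+3}\text{-}\rfn(\R)$ by Theorem~\ref{thm:joint}.
\end{proof}

Of the two implications between the levels that were established in~\cite{freund}, the first is thus an equivalence and the second is strict.

\end{document}
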